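\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\numberwithin{equation}{section}

\begin{document}

\title{Residually small varieties without compact algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Residually small varieties, subdirectly irreducible algebras, compact algebras, equational compactness, medial quandles.}
\subjclass[2020]{Primary: 08B26, 22A30. Secondary: 08A45, 03C05, 05C15.}

\begin{abstract}
We give a negative answer to W.~Taylor's question whether every algebra in a residually small variety embeds into a compact Hausdorff algebra. We construct a non-trivial residually small arithmetical variety of countable type whose only compact members have one element. A second counterexample has one binary and two unary operations. In the opposite direction, we show that the answer is positive for medial quandles and for varieties with a semilattice term.
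\end{abstract}

\maketitle

\section{Introduction}

An algebra is called \emph{compact} if it is equipped with a compact Hausdorff topology in which all its basic operations are continuous. It is called \emph{compactifiable} if it embeds into a compact algebra of the same type. Residually finite algebras are compactifiable, and so are abelian groups, since they embed into powers of the circle group. More generally, a module embeds into its Bohr compactification. A unary algebra embeds into its Stone--\v Cech compactification.

A variety is called \emph{residually small} if the cardinalities of its subdirectly irreducible (SI) members are bounded. Taylor \cite{T72} proved that a variety is residually small if and only if each of its members embeds into an \emph{equationally compact} algebra, that is, one in which every finitely solvable system of equations with parameters is solvable. Compact algebras are equationally compact \cite{My}. Hence a variety of compactifiable algebras is residually small. Taylor asked about the converse in \cite{T72}; see also his survey \cite{T79}.

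\begin{problem}
Is every algebra in a residually small variety compactifiable?
\end{problem}

We know of no earlier answer. Our aim is to show that the answer is negative, and that a non-trivial residually small variety need not contain any non-trivial compact algebra (Main Theorem \ref{main} and Corollary \ref{cor:nocompact}). The variety we construct is \emph{arithmetical}, i.e., congruence permutable and congruence distributive. The answer remains negative for varieties of finite type (Theorem \ref{thm:finite}).

The closest earlier work is Taylor's own. Mycielski \cite{My} had asked whether every equationally compact structure is a retract of a compact one. Taylor refuted this for graphs \cite{T69} and then for algebras \cite{T71}, using finite graphs with large chromatic number and no short odd cycles. The same graphs provide our obstruction to compactness. The new difficulty is that residual smallness concerns a whole variety, in particular all homomorphic images, and that identifying vertices of a graph creates large complete subgraphs. The familiar semilattice-based constructions of infinite SI algebras, such as McKenzie's \cite{McK}, cannot overcome it, as Theorem \ref{thm:semilattice} shows.

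Our result on quandles uses the description of SI medial quandles by Jedli\v cka, Pilitowska and Zamojska-Dzienio \cite{JPZ}. In a non-connected, non-projection SI medial quandle, one orbit carries the monolith. Every other element is determined by the way it acts on this orbit, and this bounds the size of the quandle. So two elements are separated by keeping the part of the algebra that carries them and remembering only a bounded amount of data about the rest. For quandles the data lie in a module, and we deduce that all medial quandles are compactifiable. Our counterexample has a similar scheme, with data lying in one of Taylor's graphs, for which there is no compact substitute. In this way we obtain algebras with enough small homomorphic images. To control \emph{all} homomorphic images we add new operations, one at a time, and show that the scheme survives each addition.

The remaining tools are classical: normal forms for algebras given by generators and relations, in the manner of Evans \cite{Ev}; the folklore device of deriving a quasi-identity from two identities for a new operation; and the Erd\H os--Rado theorem \cite{ER}.

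Section \ref{sec:cliques} recalls Taylor's criterion for residual smallness in terms of cliques. Section \ref{sec:positive} contains the two positive results. In Section \ref{sec:graphs} we introduce the graphs we need, and in Section \ref{sec:hulls} the algebras built from them, which we call hulls. The main step is the bound on cliques in hulls, proved in Section \ref{sec:bound}. The counterexample is assembled in Section \ref{sec:main} and converted to a finite type in Section \ref{sec:finite}.

\subsection*{Notation and conventions}
All operations are finitary, and \cite{BS} is our reference for universal algebra. In a compact algebra, the closure of a subalgebra $B$ is a compact subalgebra satisfying all identities of $B$. Products of compact algebras are compact. Therefore all members of a variety are compactifiable as soon as its SI members are.

Graphs are undirected and have no loops. We write $V(G)$ for the vertex set of $G$ and $G[S]$ for the subgraph induced on $S$. A homomorphism of graphs is a mapping that preserves adjacency.

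We use the Erd\H os--Rado theorem \cite{ER} in two forms:
\[
(2^{\kappa})^+\to(\kappa^+)^2_{\kappa}\quad(\kappa\text{ infinite})\qquad\text{and}\qquad \beth_3^+\to(\aleph_1)^4_{\aleph_0}.
\]
The second one says that, for any colouring of the four-element subsets of $\beth_3^+$ with countably many colours, there is a set of size $\aleph_1$ all of whose four-element subsets have the same colour.

\section{Cliques and residual smallness}\label{sec:cliques}

A \emph{congruence formula} is a formula $\psi(x,y,u,v)$ of the form
\[
\exists \bar e\ \Big(u=t_1(x_1,\bar e)\ \wedge\ \bigwedge_{1\le i<m}t_i(y_i,\bar e)=t_{i+1}(x_{i+1},\bar e)\ \wedge\ t_m(y_m,\bar e)=v\Big),
\]
where the $t_i$ are terms and $\{x_i,y_i\}=\{x,y\}$ for each $i$. By Mal'cev's lemma \cite[Section V.3]{BS}, a pair $(u,v)$ lies in the congruence generated by $(a,b)$ if and only if $\psi(a,b,u,v)$ holds for some congruence formula $\psi$. These formulas are preserved by homomorphisms, and $\psi(a,a,u,v)$ implies $u=v$ in every algebra.

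\begin{de}
Let $u\neq v$ be elements of an algebra $B$, and let $\psi$ be a congruence formula. A \emph{$\psi$-clique of size $\kappa$ over $(u,v)$} is a sequence $(a_i)_{i<\kappa}$ in $B$ such that $\psi(a_i,a_j,u,v)$ holds whenever $i<j$.
\end{de}

The following observation is immediate.

\begin{lemma}\label{lm:inj}
A homomorphism that separates $u$ and $v$ takes pairwise different values on the members of any clique over $(u,v)$.
\end{lemma}

\begin{theorem}\cite[Theorem 1.2]{T72}\label{thm:taylor}
A variety $\V$ is residually small if and only if, for every congruence formula $\psi$, there is a finite $n$ such that no member of $\V$ contains a $\psi$-clique of size $n$. If this holds and the type is countable, then every SI member has at most $2^{\aleph_0}$ elements.
\end{theorem}

We recall the short argument. If there are $\psi$-cliques of all finite sizes then, by the compactness theorem, there is one of any size $\kappa$, say over $(u,v)$. The quotient by a congruence maximal among those omitting $(u,v)$ is SI, and it has at least $\kappa$ elements by Lemma \ref{lm:inj}. Conversely, let $(u,v)$ generate the monolith of a well-ordered SI algebra. Colour each pair $a<b$ by a formula $\psi$ with $\psi(a,b,u,v)$. If there are $\kappa$ formulas and more than $2^\kappa$ elements, then the Erd\H os--Rado theorem gives an infinite clique.

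\section{Two classes of compactifiable algebras}\label{sec:positive}

We begin with medial quandles. A \emph{quandle} is an idempotent left distributive left quasigroup $(Q,\ast,\backslash)$. It is \emph{medial} if $(x\ast y)\ast(u\ast v)=(x\ast u)\ast(y\ast v)$ holds. For a $\Z[t,t^{-1}]$-module $A$ put $\varphi=1-t$. The \emph{Alexander quandle} of $A$ is defined by $a\ast b=\varphi(a)+tb$.

\begin{theorem}\cite[Main Theorem 6.4 and Theorem 7.10]{JPZ}\label{thm:JPZ}
Let $Q$ be an SI medial quandle with more than two elements. Then $Q$ is an Alexander quandle, or there are a $\Z[t,t^{-1}]$-module $A$ and a set $C\subseteq A$ such that $Q$ is isomorphic to the disjoint union $A\cup(\varphi(A)\times C)$ with the multiplication
\begin{equation}\label{eq:siq}
\begin{aligned}
a\ast b&=\varphi(a)+tb, & (a,i)\ast(b,j)&=(\varphi(a+i-j)+tb,\ j),\\
(a,i)\ast b&=a+tb+i, & a\ast(b,j)&=(\varphi(\varphi(a)-j)+tb,\ j).
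\end{aligned}
\end{equation}
\end{theorem}

Here $A$ is the distinguished orbit. Each of the other orbits is labelled by an element of $C$, which records its action on $A$; see \cite[Lemma 7.2 and Corollary 7.8]{JPZ}. The operations depend continuously on these labels, which gives the next result.

\begin{theorem}\label{thm:quandles}
Every medial quandle is compactifiable.
\end{theorem}

\begin{proof}
It suffices to treat the quandles of Theorem \ref{thm:JPZ}. Let $K$ be the Bohr compactification of the discrete abelian group $A$. Then $A$ embeds into $K$, and $t$ extends to a continuous automorphism of $K$. This settles the case of Alexander quandles.

In the other case, use \eqref{eq:siq} to define a continuous multiplication on the compact space $K\cup(K\times K)$. Each of the four formulas leaves the label $j$ unchanged, if there is one. It replaces $b$ by $tb+d$, where $d$ depends continuously on the left factor and on $j$. Hence left division exists and is continuous. The resulting compact algebra contains $Q$.
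\end{proof}

The second class is treated by means of syntactic congruences. For their use in topological algebra see \cite{CDFJ}.

\begin{theorem}\label{thm:semilattice}
Let $\V$ be a residually small variety with a binary term $\wedge$ that is a semilattice operation in all members. Then every member of $\V$ is compactifiable.
\end{theorem}

\begin{proof}
Let $B\in\V$ and $a\not\le b$ in $B$. It suffices to separate $a$ and $b$ by a homomorphism into a compact algebra. Choose a filter $F$ that is maximal among those containing $a$ but not $b$. By maximality, for each $y\notin F$ there is $f\in F$ with $f\wedge y\le b$. For a term $t(x,\bar z)$ define an equivalence on $B$ by
\[
x\sim_t y\quad\text{iff}\quad \forall\bar c\ \big(t(x,\bar c)\in F\Leftrightarrow t(y,\bar c)\in F\big).
\]

We claim that $\sim_t$ has finitely many classes. Let $a_1,\dots,a_n$ be pairwise inequivalent. For $i<j$ choose $\bar c_{ij}$ such that exactly one of the values $t(a_i,\bar c_{ij})$, $t(a_j,\bar c_{ij})$ lies in $F$. There is a single $f\in F$ that is below all these values lying in $F$ and satisfies $f\wedge y\le b$ for all the others. The polynomial $P(x)=f\wedge t(x,\bar c_{ij})$ maps $\{a_i,a_j\}$ onto a set $\{f,g\}$ with $g\le f\wedge b$. The polynomial $P(x)\wedge b$ maps it onto $\{f\wedge b,g\}$. Thus $\psi(a_i,a_j,f,f\wedge b)$ holds for one of two congruence formulas $\psi$ that depend only on $t$. Since $f\neq f\wedge b$, Ramsey's theorem and Theorem \ref{thm:taylor} give a bound on $n$.

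The relations $\sim_t$ therefore generate a totally bounded uniformity on $B$. Given a basic operation $g$ and a term $t$, let $t_i$ be the term $t(g(y_1,\dots,y_{i-1},x,y_{i+1},\dots,y_m),\bar z)$. If $a_i\sim_{t_i}b_i$ for all $i$, then $g(\bar a)\sim_t g(\bar b)$. So the operations are uniformly continuous, and the Hausdorff completion of $B$ is a compact algebra. The term $t=x$ shows that $a$ and $b$ have different images in it.
\end{proof}

\section{Admissible graphs}\label{sec:graphs}

By a theorem of Erd\H os \cite{Er}, for every $n\ge1$ there is a finite graph $T_n$ with chromatic number greater than $n$ and with no cycle of length at most $n$. Fix such graphs, and let $T$ be their disjoint union.

\begin{de}
A graph is called \emph{admissible} if it has a homomorphism into $T$.
\end{de}

Adding isolated vertices preserves admissibility. The next two lemmas are the observations behind Taylor's examples \cite{T69,T71}, in the form we need.

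\begin{lemma}\label{lm:local}
A graph is admissible if all its finite subgraphs are admissible.
\end{lemma}

\begin{proof}
We may assume that the graph $G$ is connected. If it is bipartite, it maps into an edge of $T$. Otherwise it contains a cycle of odd length $\ell$. Any finite subgraph of $G$ lies in a finite connected subgraph containing this cycle, and the latter maps into a single $T_n$. This $T_n$ has a closed walk of odd length $\ell$, hence a cycle of length at most $\ell$. Thus $n<\ell$. So every finite subgraph of $G$ maps into the finite graph $T_1\cup\dots\cup T_\ell$. By Tychonoff's theorem, so does $G$.
\end{proof}

\begin{lemma}\label{lm:obstruction}
Let $K$ be a compact algebra with constants $0,1$ and a binary operation satisfying $x\cdot x\approx1$. Suppose that $h\colon V(T)\to K$ is a mapping with $h(a)\cdot h(b)=0$ for all adjacent $a,b$. Then $0=1$ in $K$.
\end{lemma}

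\begin{proof}
Suppose $0\neq1$. By continuity, every $x\in K$ has an open neighbourhood $U$ with $0\notin U\cdot U$. Finitely many such sets cover $K$. Colour each vertex $a$ by one of them that contains $h(a)$. Adjacent vertices receive different colours. This is impossible, since $T$ has infinite chromatic number.
\end{proof}

The third lemma is reminiscent of the distinguished orbit. A prescribed part of the graph is kept intact, and every other vertex is replaced by its label in $T$.

\begin{lemma}\label{lm:keep}
Let $G$ be an admissible graph and $S\subseteq V(G)$ a finite set. Then there are a countable admissible graph $G_S$, containing $G[S]$ as an induced subgraph, and a homomorphism $G\to G_S$ that is the identity on $S$.
\end{lemma}

\begin{proof}
Fix a homomorphism $\chi\colon G\to T$. Take the disjoint union of $G[S]$ and $T$, and join each $s\in S$ to all neighbours of $\chi(s)$ in $T$. Call this graph $G_S$. It maps to $T$ by $\chi$ on $S$ and by the identity on $T$. The required homomorphism $G\to G_S$ is the identity on $S$ and $\chi$ elsewhere.
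\end{proof}

\section{Hulls of graphs}\label{sec:hulls}

Let $\Sigma_0$ be the type with two constants $0,1$, a binary symbol $\cdot$ and two ternary symbols $p,q$. Consider the identities
\begin{gather}
x\cdot x\approx 1,\label{eq:dot}\\
p(x,y,y)\approx x,\qquad p(x,y,x)\approx x,\qquad p(y,y,x)\approx x,\label{eq:p}\\
q(0,x,y)\approx x,\qquad q(1,x,y)\approx y.\label{eq:q}
\end{gather}
We enlarge the type recursively. Suppose that $\Sigma_{j-1}$ is defined and that we are given a quasi-identity of this type,
\[
Q_j\colon\qquad s_1(\bar z)=t_1(\bar z)\ \wedge\ \dots\ \wedge\ s_l(\bar z)=t_l(\bar z)\ \Rightarrow\ z_1=z_2 .
\]
Then $\Sigma_j$ is obtained by adding a symbol $w_j$ of arity $|\bar z|+l$, for which we require
\begin{equation}\label{eq:w}
w_j(\bar z,s_1(\bar z),\dots,s_l(\bar z))\approx z_1,\qquad w_j(\bar z,t_1(\bar z),\dots,t_l(\bar z))\approx z_2 .
\end{equation}
Every algebra satisfying \eqref{eq:w} satisfies $Q_j$. For an infinite sequence of quasi-identities we put $\Sigma_\omega=\bigcup_j\Sigma_j$.

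Throughout this section we fix $k\le\omega$ and quasi-identities $Q_j$ defining the type $\Sigma_k$. The identities \eqref{eq:dot}--\eqref{eq:w} of this type are called the \emph{rules}. Order the symbols as $0,1,\cdot,p,q,w_1,w_2,\dots$. Each rule has the form
\begin{equation}\label{eq:rule}
g(r_1(\bar z),\dots,r_m(\bar z))\approx r(\bar z),
\end{equation}
where the terms $r_1,\dots,r_m,r$ involve only symbols preceding $g$, and each variable of the rule is one of the terms $r_1,\dots,r_m$.

Let $B$ be an algebra of type $\Sigma_k$, and let $G$ be a graph with $V(G)\subseteq B\setminus\{0,1\}$. An \emph{application} is a pair $(g,\bar b)$, where $g$ is a symbol of arity $m\geq1$ and $\bar b\in B^m$. Its \emph{value} is $g(\bar b)$. The application is \emph{forced} in either of the following cases:
\begin{itemize}
\item $\bar b=(r_1(\bar c),\dots,r_m(\bar c))$ for some rule \eqref{eq:rule} for $g$ and some tuple $\bar c$, which then consists of entries of $\bar b$;
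\item $g$ is the symbol $\cdot$ and $\bar b$ is a pair of adjacent vertices.
\end{itemize}
All other applications are \emph{free}.

\begin{de}
The algebra $B$ is a \emph{$\Sigma_k$-hull} of $G$ if the following conditions hold.
\begin{enumerate}
\item[(H1)] $B$ satisfies the rules, $0\neq1$, and $a\cdot b=0$ for all adjacent vertices $a,b$.
\item[(H2)] Taking values is a bijection from the set of free applications onto $B\setminus(V(G)\cup\{0,1\})$. If $b$ is the value of the free application $(g,c_1,\dots,c_m)$, then $c_i$ is called the $i$-th \emph{child} of $b$.
\item[(H3)] There is no infinite sequence in which each element is a child of the preceding one.
\end{enumerate}
\end{de}

The \emph{descendants} of $b$ are the elements reached from $b$ by passing to a child zero or more times. By K\"onig's lemma, each element of a hull has finitely many descendants. A hull is generated by its vertices, so a hull of a countable graph is countable.

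\begin{lemma}\label{lm:universal}
Let $B$ be a hull of $G$ and let $C$ satisfy the rules. Let $h\colon V(G)\to C$ be a mapping with $h(a)\cdot h(b)=0$ for all adjacent $a,b$. Then $h$ extends uniquely to a homomorphism $B\to C$.
\end{lemma}

\begin{proof}
By (H2) and (H3), there is a unique extension of $h$ that preserves $0$, $1$ and all free applications. We show that it preserves each operation $g$, by induction along the order of the symbols. Applications forced by adjacency are preserved by assumption. Let $(g,\bar b)$ be forced by the rule \eqref{eq:rule} and the tuple $\bar c$. By induction, $h(b_i)=r_i(h\bar c)$ and $h(r(\bar c))=r(h\bar c)$. Since the rule holds in both algebras,
\[
g(h\bar b)=r(h\bar c)=h(r(\bar c))=h(g(\bar b)).\qedhere
\]
\end{proof}

In particular, a hull of $G$ is unique up to isomorphism over $V(G)$. Also, a homomorphism of graphs extends to a homomorphism of their hulls.

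For $S\subseteq V(G)$, let $B_S$ be the set of those $b\in B$ for which every vertex among the descendants of $b$ lies in $S$. Any finite subset of $B$ is contained in $B_S$ for some finite $S$.

\begin{lemma}\label{lm:subhull}
Let $B$ be a hull of $G$ and let $S\subseteq V(G)$.
\begin{enumerate}
\item $B_S$ is a subalgebra of $B$ and a hull of $G[S]$.
\item Let $B'$ be a hull of $G'$. If a homomorphism $h\colon G\to G'$ maps $G[S]$ isomorphically onto an induced subgraph of $G'$, then its extension $B\to B'$ is injective on $B_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $B_S$ contains $0$, $1$ and $S$, and no other vertices. It is closed under taking children and under free applications. The value of a forced application $(g,\bar b)$ is $0$ or $r(\bar c)$, where $\bar c$ consists of entries of $\bar b$ and $r$ involves only symbols preceding $g$. By induction on $g$, the set $B_S$ is a subalgebra.

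Since $\bar c$ consists of arguments, an application with arguments in $B_S$ is forced in $B_S$ exactly when it is forced in $B$. Hence (H1)--(H3) pass to $B_S$.

(2) By (1), $B_S$ and $B'_{h(S)}$ are hulls of isomorphic graphs. By Lemma \ref{lm:universal}, the extension of $h$ restricts to an isomorphism between them.
\end{proof}

Hulls need not exist, because the two rules \eqref{eq:w} may prescribe different values for the same application. This is the only obstacle.

\begin{de}
The sequence of quasi-identities $Q_j$ is \emph{sound} if, for each $j$, every $\Sigma_{j-1}$-hull of an admissible graph satisfies $Q_j$.
\end{de}

\begin{lemma}\label{lm:exist}
If the sequence defining $\Sigma_k$ is sound, then every admissible graph $G$ has a $\Sigma_k$-hull.
\end{lemma}

\begin{proof}
Let $W$ be the set of all formal terms built from $V(G)\cup\{0,1\}$ by the non-constant symbols of $\Sigma_k$. We define operations on $W$ in the order of the symbols. Once the operations preceding $g$ are defined, we know which applications of $g$ are forced. A free application $(g,\bar b)$ receives the formal term $g(\bar b)$ as its value. A forced one receives the value required by (H1).

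We must check that these requirements do not conflict. For $\cdot$ this holds because $G$ has no loops, and for $q$ because $0\ne1$. For $p$, the patterns in \eqref{eq:p} overlap only on constant triples.

Let $g=w_j$. Add to $G$, as isolated vertices, all compound formal terms that are not values of free applications of the symbols treated so far. The resulting graph is admissible, and $W$ with the operations defined so far is its $\Sigma_{j-1}$-hull. Here (H3) holds because children are shorter terms. By soundness, $W$ satisfies $Q_j$. Suppose that an application is forced by both rules \eqref{eq:w}. The two tuples $\bar c$ coincide, as both are the initial segment of the list of arguments. Hence $s_i(\bar c)=t_i(\bar c)$ for all $i$, and $Q_j$ gives $c_1=c_2$. So the two prescribed values agree.

When all operations are defined, $W$ is a $\Sigma_k$-hull of $G$ with some isolated vertices added. Now apply Lemma \ref{lm:subhull}(1) with $S=V(G)$.
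\end{proof}

\section{Cliques in hulls}\label{sec:bound}

In this section $k$ is finite and the sequence $Q_1,\dots,Q_k$ is sound. By a hull we mean a $\Sigma_k$-hull.

\begin{proposition}\label{prop:countable}
Every clique in a hull of an admissible graph is countable.
\end{proposition}

\begin{proof}
Let $B$ be a hull of an admissible graph $G$, and consider a clique over $(u,v)$. Choose a finite set $S$ with $u,v\in B_S$. Take the homomorphism $G\to G_S$ of Lemma \ref{lm:keep}. The graph $G_S$ has a hull $C$ by Lemma \ref{lm:exist}, and $C$ is countable. By Lemma \ref{lm:subhull}(2), the induced homomorphism $B\to C$ separates $u$ and $v$. The claim follows from Lemma \ref{lm:inj}.
\end{proof}

We need a finite bound, uniform in the graph. The compactness theorem does not give it at once, because (H3) is not a first-order condition. Most of the next proof serves to restore (H3).

\begin{proposition}\label{prop:bound}
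For every congruence formula $\psi$ of type $\Sigma_k$ there is a finite $n$ such that no hull of an admissible graph contains a $\psi$-clique of size $n$.
\end{proposition}

\begin{proof}
Suppose that $\psi$-cliques of all finite sizes occur. We shall construct an uncountable $\psi$-clique in a hull of an admissible graph, contradicting Proposition \ref{prop:countable}.

\emph{Step 1: a large clique.} Add to $\Sigma_k$ predicates for the vertices and for adjacency. There are finitely many symbols and rules, so being a free application is first-order definable, and (H1) and (H2) are first-order conditions. Two further properties are expressed by sets of first-order sentences:
\begin{itemize}
\item the child relation has no cycles;
\item the graph contains no copy of a finite non-admissible graph.
\end{itemize}
All hulls of admissible graphs satisfy these conditions. By the compactness theorem, there are an algebra $B$ and a graph $G$ that satisfy them too, such that $B$ contains a $\psi$-clique $(a_i)_{i<\kappa}$ of size $\kappa=\beth_3^+$ over some pair $(u,v)$. By Lemma \ref{lm:local}, the graph $G$ is admissible. Children and descendants in $B$ are defined by means of (H2).

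\emph{Step 2: the relevant applications.} For $i<j<\kappa$, choose witnesses for $\psi(a_i,a_j,u,v)$. Let $D_{ij}$ be the finite set of applications that occur in evaluating the terms of $\psi$ at $a_i$, $a_j$ and these witnesses.

We enlarge $D_{ij}$ as follows. For each member that is forced by a rule, fix one such rule \eqref{eq:rule} together with the tuple $\bar c$. Add all applications that occur in evaluating $r_1(\bar c),\dots,r_m(\bar c)$ and $r(\bar c)$, and treat the new members in the same way. Each round passes to earlier symbols, so the process ends with a finite set, still denoted by $D_{ij}$. Let $N_{ij}$ be the set of values of the free applications in $D_{ij}$, and fix an enumeration of $N_{ij}$.

\emph{Step 3: a well-founded part.} A \emph{path} is a finite sequence $(n_1,\dots,n_l)$ of positive integers, possibly empty. It \emph{leads from $b$ to $c$} if we reach $c$ from $b$ by passing to the $n_1$-th child, then to the $n_2$-th child, and so on. A given path leads from $b$ to at most one element. Fix an enumeration of all paths.

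Colour each four-element set $\{i_1<i_2<i_3<i_4\}\subseteq\kappa$ by the following data:
\begin{itemize}
\item for all $\alpha<\beta$, the size of $N_{i_\alpha i_\beta}$;
\item for all $\alpha<\beta$, all $\gamma<\delta$ and all $e,f$, the first path leading from the $e$-th element of $N_{i_\alpha i_\beta}$ to the $f$-th element of $N_{i_\gamma i_\delta}$, or a blank if there is no such path.
\end{itemize}
There are countably many colours. By the Erd\H os--Rado theorem, there is a set $I\subseteq\kappa$ of size $\aleph_1$ all of whose four-element subsets have the same colour. Let $P$ be the finite set of paths occurring in this colour. Let $D$ and $N$ be the unions of the sets $D_{ij}$ and $N_{ij}$, respectively, over all $i<j$ in $I$.

Any two pairs from $I$ lie in a four-element subset of $I$. Hence, if $b,c\in N$ and $c$ is a descendant of $b$, then some path from $P$ leads from $b$ to $c$. So each element of $N$ has at most $|P|$ descendants in $N$.

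Write $c\prec b$ if $b\in N$ and $c$ is a child of $b$. The members of an infinite descending $\prec$-chain would all lie in $N$ and be descendants of the first one. They would be pairwise different, because the child relation has no cycles. Therefore $\prec$ is well-founded.

\emph{Step 4: lifting the clique to a hull.} Let $G'$ be the graph with vertex set $B\setminus(N\cup\{0,1\})$ and with the edges of $G$. By (H2), the set $N$ contains no vertex of $G$. So $G'$ is $G$ with isolated vertices added, and it is admissible. Let $C$ be a hull of $G'$, which exists by Lemma \ref{lm:exist}.

Define $\lambda\colon B\to C$ by recursion along $\prec$. It fixes $0$, $1$ and the vertices of $G'$. If $b\in N$ is the value of the free application $(g,\bar c)$, then $\lambda(b)=g(\lambda\bar c)$, computed in $C$.

By Lemma \ref{lm:universal}, the inclusion $V(G')\subseteq B$ extends to a homomorphism $\pi\colon C\to B$. Induction along $\prec$ shows that $\pi\lambda$ is the identity of $B$. In particular, $\lambda(u)\neq\lambda(v)$.

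We claim that $\lambda(g(\bar b))=g(\lambda\bar b)$ for every application $(g,\bar b)\in D$. The proof is by induction on $g$. For a free application, this is the definition of $\lambda$. For an application forced by adjacency, both sides equal $0$. Otherwise, consider the rule and the tuple $\bar c$ fixed in Step 2. All applications used to evaluate $r_1(\bar c),\dots,r_m(\bar c)$ and $r(\bar c)$ belong to $D$ and have earlier symbols. By induction, $\lambda(b_i)=r_i(\lambda\bar c)$ and $\lambda(r(\bar c))=r(\lambda\bar c)$. The rule holds in both $B$ and $C$, so
\[
g(\lambda\bar b)=r(\lambda\bar c)=\lambda(r(\bar c))=\lambda(g(\bar b)).
\]

By the claim, the images of the witnesses from Step 2 show that $\psi(\lambda a_i,\lambda a_j,\lambda u,\lambda v)$ holds in $C$ for all $i<j$ in $I$. This is the required uncountable clique.
\end{proof}

\section{The counterexample}\label{sec:main}

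\begin{mthm}\label{main}
There is a residually small arithmetical variety $\V$ of countable type containing a countably infinite simple algebra $A$ such that every homomorphism from $A$ to a compact algebra is constant.
\end{mthm}

\begin{proof}
We construct a sound sequence $Q_1,Q_2,\dots$ recursively. At stage $j$ we treat one congruence formula $\psi_j$ of type $\Sigma_{j-1}$. Each of these types has countably many congruence formulas. So we can arrange the stages in such a way that every congruence formula of type $\Sigma_\omega$ is eventually treated.

Suppose that $Q_1,\dots,Q_{j-1}$ is sound; for $j=1$ this is vacuous. By Proposition \ref{prop:bound}, there is $n_j\geq2$ such that no $\Sigma_{j-1}$-hull of an admissible graph contains a $\psi_j$-clique of size $n_j$. Let $Q_j$ be the sentence
\[
\bigwedge_{i<i'<n_j}\psi_j(x_i,x_{i'},z_1,z_2)\ \Rightarrow\ z_1=z_2 ,
\]
universally closed. It becomes a quasi-identity once the existential quantifiers in the premise are replaced by new universally quantified variables. By the choice of $n_j$, the sequence $Q_1,\dots,Q_j$ is sound.

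Let $\V$ be the variety of type $\Sigma_\omega$ defined by all the rules. By \eqref{eq:w}, it satisfies every $Q_j$. Hence no member of $\V$ contains a $\psi_j$-clique of size $n_j$, and $\V$ is residually small by Theorem \ref{thm:taylor}. The identities \eqref{eq:p} say that $p$ is a Pixley term, so $\V$ is arithmetical \cite[Section II.12]{BS}.

By Lemma \ref{lm:exist}, the graph $T$ has a $\Sigma_\omega$-hull $B$. This is a countable member of $\V$ with $0\ne1$. Let $\theta$ be a congruence of $B$ that is maximal among those omitting $(0,1)$, and put $A=B/\theta$. By \eqref{eq:q}, a congruence containing $(0,1)$ is total. Thus $A$ is simple.

Let $h$ be a homomorphism from $A$ to a compact algebra, and let $K$ be the closure of its image. Then $K$ is a compact member of $\V$. The composite $V(T)\subseteq B\to A\to K$ satisfies the assumption of Lemma \ref{lm:obstruction}, so $0=1$ in $K$. By \eqref{eq:q}, the algebra $K$ has one element. Finally, $A$ is infinite, because a finite algebra is compact in the discrete topology.
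\end{proof}

\begin{corollary}\label{cor:nocompact}
There is a non-trivial residually small arithmetical variety of countable type in which every compact algebra has exactly one element.
\end{corollary}

\begin{proof}
Expand $\V$ by a constant $c_a$ for each vertex $a$ of $T$, and impose the identities $c_a\cdot c_b\approx0$ for all adjacent $a,b$. Constants do not affect congruences, so the new variety is residually small and arithmetical. It is non-trivial, since it contains an expansion of the hull of $T$. Its compact members have one element by Lemma \ref{lm:obstruction} and \eqref{eq:q}.
\end{proof}

By Taylor's theorem, every algebra in this variety nevertheless embeds into an equationally compact one.

\section{Reduction to a finite type}\label{sec:finite}

We now pack countably many operations into three. Let $\V$ be a variety of countably infinite type, with basic operations $g_0,g_1,\dots$ of arities $m_0,m_1,\dots$. We regard constants as constant unary operations, so that $m_k\geq1$ for all $k$. For $B\in\V$, let $B^\sharp$ be the set $B^\omega$ of sequences $x=(x_0,x_1,\dots)$ with the operations
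\[
x\circ y=(x_0,y_0,y_1,\dots),\qquad \sigma(x)=(x_1,x_2,\dots),\qquad \tau(x)_k=g_k(x_k,\dots,x_{k+m_k-1}).
\]
The construction preserves embeddings and products. Let $\V^\sharp$ be the variety generated by all the algebras $B^\sharp$ with $B\in\V$.

Iterated products $\circ$ are bracketed to the right. We abbreviate $z\circ\dots\circ z\circ y$, with $k$ copies of $z$, to $z^k\circ y$. For $m=m_k$ define the term
\[
\hat g_k(y^1,\dots,y^m;z)=\big(\sigma^k\tau(z^k\circ y^1\circ\dots\circ y^m\circ z)\big)\circ z .
\]
Its value in $B^\sharp$ is
\begin{equation}\label{eq:hat}
\hat g_k(y^1,\dots,y^m;z)=\big(g_k(y^1_0,\dots,y^m_0),\,z_0,\,z_1,\dots\big).
\end{equation}
The following identities are checked directly in $B^\sharp$, and hence they hold in $\V^\sharp$:
\begin{gather}
\sigma(x\circ y)\approx y,\qquad x\circ\sigma(x)\approx x,\qquad (x\circ y)\circ z\approx x\circ z,\label{eq:s1}\\
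\sigma^k\tau(x)\approx\sigma^k\tau\big(z^k\circ\sigma^k(x)\big),\label{eq:s2}\\
\sigma^k\tau(x)\circ z\approx\hat g_k\big(\sigma^k(x)\circ z,\dots,\sigma^{k+m_k-1}(x)\circ z;\,z\big).\label{eq:s3}
\end{gather}

\begin{proposition}\label{prop:sharp}
If $\V$ is residually small, then so is $\V^\sharp$.
\end{proposition}

\begin{proof}
Let $C\in\V^\sharp$ be SI, and fix $o\in C$. The set $H=\{x\circ o\mid x\in C\}$ is closed under the operations $\hat g_k(\,\cdot\,;o)$, which make it an algebra of the type of $\V$.

We check that $H\in\V$. In an identity of $\V$, replace each $g_k$ by $\hat g_k(\,\cdot\,;z)$ and each variable $x$ by $x\circ z$. By \eqref{eq:hat}, the result holds in every $B^\sharp$, and therefore in $C$. Taking $z=o$ gives the original identity in $H$.

By \eqref{eq:s1} and \eqref{eq:s3}, the mapping
\[
\Phi\colon C\to H^\sharp,\qquad \Phi(x)=\big(\sigma^k(x)\circ o\big)_{k<\omega},
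\]
is a homomorphism. By \eqref{eq:s1} and \eqref{eq:s2}, the relation
\[
\theta=\{(x,y)\mid \sigma^k(x)=\sigma^k(y)\text{ for some }k\}
\]
is a congruence of $C$. The identities \eqref{eq:s1} also give $\sigma^k(x)=(\sigma^k(x)\circ o)\circ\sigma^{k+1}(x)$. So if $\Phi(x)=\Phi(y)$ and $\sigma^{k+1}(x)=\sigma^{k+1}(y)$, then $\sigma^k(x)=\sigma^k(y)$. It follows that $\theta\cap\ker\Phi$ is the equality relation. Since $C$ is SI, one of these two congruences is the equality relation.

\emph{Case 1: $\Phi$ is injective.} Represent $H$ as a subdirect product of SI algebras $M_i\in\V$. Then $C$ embeds into $\prod_i M_i^\sharp$, and hence into a single $M_i^\sharp$. By Theorem \ref{thm:taylor}, $|C|\le(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$.

\emph{Case 2: $\theta$ is the equality relation.} Then $\sigma$ is injective, and so $x\circ y=y\circ y$ by \eqref{eq:s1}. Thus all basic operations of $C$ are essentially unary. Let $(u,v)$ generate the monolith. Assign to $x\in C$ the set of unary terms $t$ with $t(x)=u$. The kernel of this assignment is a congruence omitting $(u,v)$, so the assignment is injective. Again $|C|\le2^{\aleph_0}$.
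\end{proof}

\begin{theorem}\label{thm:finite}
There is a residually small variety with one binary and two unary operations that contains a non-compactifiable algebra.
\end{theorem}

\begin{proof}
Take $\V$ and $A$ from Main Theorem \ref{main}. The variety $\V^\sharp$ is residually small by Proposition \ref{prop:sharp}. Suppose that $A^\sharp$ is a subalgebra of a compact algebra $K$, and fix $o\in A^\sharp$. The operations $\hat g_k(\,\cdot\,;o)$ are continuous on $K$, so they make $K$ a compact algebra of the type of $\V$. By \eqref{eq:hat}, the mapping $a\mapsto(a,o_0,o_1,\dots)$ embeds $A$ into this algebra. This contradicts Main Theorem \ref{main}.
\end{proof}

\begin{remark}
The varieties constructed here are presented by infinitely many identities. We do not know whether a counterexample can be finitely based, or generated by a finite algebra. By Theorem \ref{thm:semilattice}, no counterexample has a semilattice term.
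\end{remark}

\begin{thebibliography}{99}

\bibitem{BS}
S. Burris, H.P. Sankappanavar, \emph{A course in universal algebra}, Springer, New York, 1981.

\bibitem{CDFJ}
D.M. Clark, B.A. Davey, R.S. Freese, M. Jackson, \emph{Standard topological algebras: syntactic and principal congruences and profiniteness}, Algebra Universalis 52 (2004), 343--376.

\bibitem{Er}
P. Erd\H os, \emph{Graph theory and probability}, Canad. J. Math. 11 (1959), 34--38.

\bibitem{ER}
P. Erd\H os, R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. 62 (1956), 427--489.

\bibitem{Ev}
T. Evans, \emph{On multiplicative systems defined by generators and relations. I. Normal form theorems}, Proc. Cambridge Philos. Soc. 47 (1951), 637--649.

\bibitem{JPZ}
P. Jedli\v cka, A. Pilitowska, A. Zamojska-Dzienio, \emph{Subdirectly irreducible medial quandles}, Comm. Algebra 46 (2018), 4803--4829.

\bibitem{McK}
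R. McKenzie, \emph{The residual bounds of finite algebras}, Internat. J. Algebra Comput. 6 (1996), 1--28.

\bibitem{My}
J. Mycielski, \emph{Some compactifications of general algebras}, Colloq. Math. 13 (1964), 1--9.

\bibitem{T69}
W. Taylor, \emph{Atomic compactness and graph theory}, Fund. Math. 65 (1969), 139--145.

\bibitem{T71}
W. Taylor, \emph{Some constructions of compact algebras}, Ann. Math. Logic 3 (1971), 395--437.

\bibitem{T72}
W. Taylor, \emph{Residually small varieties}, Algebra Universalis 2 (1972), 33--53.

\bibitem{T79}
W. Taylor, \emph{Equational logic}, Houston J. Math., Survey (1979).

\end{thebibliography}
\end{document}
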